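\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\title[The Poincar\'e constant of geodesic balls]{The Poincar\'e constant of geodesic balls and the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Buser, geodesic balls in complete $n$-dimensional manifolds with non-negative Ricci curvature satisfy a Neumann Poincar\'e inequality whose constant depends only on $n$. We prove that the best constant grows exponentially: up to universal factors, it lies between $1.052^n$ and $1.126^n$. If the gradient is integrated over a concentric ball which is $\sigma$ times larger, then the constant is bounded independently of $n$ exactly when $\sigma\geq 2$. The lower bounds come from closed manifolds with positive sectional curvature.
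\\[3mm]
Mathematics Subject Classification: 53C21, 58J35, 58J50.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a closed manifold with $Rc\geq 0$ and diameter $d$, the first non-zero eigenvalue is at least $\pi^2/d^2$, by Zhong and Yang \cite{ZY}. The corresponding Neumann estimate for convex Euclidean domains goes back to Payne and Weinberger \cite{PW}. The dimension does not enter these bounds.

In local analysis the relevant domains are geodesic balls, which need not be convex. Buser \cite{Buser} proved that they still satisfy a scale invariant Neumann Poincar\'e inequality. Together with volume doubling, this inequality leads to Harnack inequalities and heat kernel estimates (see \cite{SC}). Its constant depends on the dimension, and this dependence is the subject of the present paper.

For $\sigma\geq 1$, let $\Po(n,\sigma)$ be the least number such that
\begin{align}
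\inf_{c\in\R}\int_{B_p(R)}|f-c|^2\leq \Po(n,\sigma)\,R^2\int_{B_p(\sigma R)}|\nabla f|^2 \label{def P}
\end{align}
for every complete connected $n$-dimensional manifold without boundary and with $Rc\geq 0$, every open geodesic ball $B_p(R)$ in it, and every locally Lipschitz function $f$ on $B_p(\sigma R)$. Thus $\Po(n,1)^{-1}$ is the infimum of $\mu_1(B_p(R))R^2$, where $\mu_1$ is the first non-zero Neumann eigenvalue, defined by the Rayleigh quotient. Buser's theorem gives $\Po(n,1)<\infty$.

\begin{question}\label{question}
How does $\Po(n,1)$ grow with $n$? For which $\sigma$ does (\ref{def P}) hold with a constant independent of the dimension?
\end{question}

The case $\sigma\geq 2$ is understood, because minimizing geodesics between points of $B_p(R)$ stay in $B_p(2R)$. The segment inequality of Cheeger and Colding \cite{CC} applies there, with a constant exponential in $n$. Rajala \cite{Rajala} obtained a dimension-free $L^1$ inequality on the doubled ball. Using needle decompositions (see Klartag \cite{Klartag}), E. Milman \cite{Milman} proved $L^p$ inequalities which contain
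\begin{align}
\Po(n,\sigma)\leq \frac{4}{\pi^2}\qquad \text{for all } n \text{ and all } \sigma\geq 2. \label{sigma 2}
\end{align}
For the Dirichlet problem no enlargement is needed: Wang, Xu and Zhou \cite{WXZ} showed $\lambda_1(B_p(R))R^2>\pi^2/16$ on complete non-compact manifolds with $Rc\geq 0$.

One can pass from $\sigma=2$ to $\sigma=1$ by Jerison's covering argument \cite{Jerison}, or by contracting $B_p(R)$ radially into $B_p(R/2)$. Both methods lose at least the volume doubling constant $2^n$. We know of no earlier upper bound for $\Po(n,1)$ with a smaller exponential rate, and of no earlier lower bound which tends to infinity.

Our main result is the following.

\begin{theorem}\label{thm main}
There are universal constants $c,C>0$ such that for all $n\geq 3$,
\begin{align}
c\cdot 1.052^{\,n}\leq \Po(n,1)\leq C\cdot 1.126^{\,n}. \nonumber
\end{align}
The lower bound comes from geodesic balls in closed manifolds with positive sectional curvature.
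\end{theorem}

For general $\sigma$ we put
\begin{align}
s(\sigma)=1-\tfrac12\, e^{\frac12-2\sigma^2}. \label{def s}
\end{align}

\begin{theorem}\label{thm sigma}
There is a universal $C>0$, and for each $\sigma\in[1,2)$ there are $c_\sigma>0$ and $\theta_\sigma>1$, such that for all $n\geq 3$,
\begin{align}
c_\sigma\theta_\sigma^{\,n}\leq \Po(n,\sigma)\leq e^{C\sqrt n}s(\sigma)^{-n}. \nonumber
\end{align}
The lower bound again comes from closed manifolds with positive sectional curvature. In particular $\sup_n\Po(n,\sigma)<\infty$ if and only if $\sigma\geq 2$.
\end{theorem}

\begin{remark}
These theorems give the type of growth and the exact threshold in Question \ref{question}. They also show that an exponential loss in passing from $\sigma=2$ to any smaller $\sigma$ is unavoidable. We do not determine the exact exponential rate, and we do not claim that either base in Theorem \ref{thm main} is optimal.
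\end{remark}

We now describe the proofs. For the upper bound, we must join any two subsets of the ball by measures which stay essentially inside the ball and have small density. Radial contraction to the center alone makes the density too large. However, contracted mass is far from the boundary, so there is room to spread it by the heat flow.

In Section \ref{sec split} we show that a family of heat kernels on which a function oscillates gives a lower bound for its energy, in terms of the entropy of their average. Section \ref{sec entropy} contains the main estimate (Proposition \ref{prop entropy}): if the heat flow carries the contracted mass back to distance $\sigma R$ from the center, then it restores the original volume, in the sense of entropy, up to the factor $s(\sigma)^n$. In Section \ref{sec chain} we arrange the kernels into chains and obtain a capacity estimate.

The examples are constructed in Section \ref{sec examples}. They are thin convex hypersurfaces in $S\times\R^{n-1}$, where $S$ is a positively curved surface. Both theorems are deduced in Section \ref{sec final}.

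\section{Oscillation on heat kernels bounds the energy}\label{sec split}

In Sections \ref{sec split}--\ref{sec chain}, $M^n$ is complete and connected with $Rc\geq 0$, $n\geq 3$ and $1\leq\sigma\leq 2$. We fix $p\in M$, write $B(R)=B_p(R)$ and $d_p=d(p,\cdot)$, and denote the volume by $V$. The letter $C$ denotes universal constants.

Let $P_t=e^{t\Delta}$, let $H_t$ be the heat kernel, and let $\kappa_{z,t}=H_t(z,\cdot)\,dV$, which is a probability measure. For a probability measure $\mu=\rho\,dV$ put
\begin{align}
\Ent(\mu)=\int\rho\log\rho,\qquad I(\mu)=\int\frac{|\nabla\rho|^2}{\rho}. \nonumber
\end{align}

We use the following standard consequences of $Rc\geq 0$. With $\kappa=\kappa_{z,t}$, the local Poincar\'e inequality, its reverse form and the gradient bound (see \cite[Section 4.7]{BGL}) read
\begin{align}
2t|\nabla P_tg|^2(z)\leq \Var_\kappa(g)\leq 2t\int|\nabla g|^2d\kappa,\qquad \mathrm{Lip}(P_tg)\leq \mathrm{Lip}(g). \label{BL}
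\end{align}
The first inequality holds for bounded measurable $g$, and the second for locally Lipschitz $g$ with $|\nabla g|\in L^2(\kappa)$. The Laplacian comparison theorem and the Li--Yau inequality \cite{LY} give
\begin{align}
\int d(z,\cdot)^2d\kappa_{z,t}\leq 2nt,\qquad \partial_t\big(t^{\frac n2}H_t\big)\geq 0,\qquad I(P_t\mu)\leq\frac{n}{2t}, \label{LY}
\end{align}
where $\mu$ is any compactly supported probability measure.

The position of a kernel relative to the ball is measured by
\begin{align}
D(z,t)=\int d_p\,d\kappa_{z,t},\qquad D(z,0)=d_p(z). \nonumber
\end{align}

\begin{lemma}\label{lem neighbors}
For $z,z'\in M$ and $t,t'\geq 0$,
\begin{align}
|D(z,t)-D(z',t')|\leq d(z,z')+\sqrt{2n|t-t'|}. \nonumber
\end{align}
For $t,t'>0$ and any Borel set $A$,
\begin{align}
|\kappa_{z,t}(A)-\kappa_{z',t}(A)|\leq\frac{d(z,z')}{\sqrt{8t}},\qquad
|\kappa_{z,t}(A)-\kappa_{z,t'}(A)|\leq\frac n2\Big|\log\frac{t'}{t}\Big|. \nonumber
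\end{align}
\end{lemma}

\begin{proof}
The function $P_td_p$ is $1$-Lipschitz, and (\ref{LY}) gives $|P_hg-g|\leq\sqrt{2nh}$ for $1$-Lipschitz $g$. This proves the first estimate. The second follows from (\ref{BL}), since the variance of an indicator function is at most $\frac14$. For $t<t'$ we have $\kappa_{z,t'}\geq (t/t')^{n/2}\kappa_{z,t}$. Applying this to $A$ and to its complement bounds the last difference by $1-(t/t')^{n/2}\leq\frac n2\log(t'/t)$.
\end{proof}

Let $f:B(\sigma)\to[0,1]$ be locally Lipschitz. We extend it to a Borel function on $M$ by the value $\frac12$, and we put
\begin{align}
\mathcal{E}(f)=\int_{B(\sigma)}|\nabla f|^2. \nonumber
\end{align}

\begin{definition}
A probability measure $\kappa$ is \textbf{$\delta$-split} by $f$ if there is $m\in\R$ with
\begin{align}
\kappa\{f\leq m\}\geq\tfrac25,\qquad \kappa\{f\geq m+\delta\}\geq\tfrac25. \nonumber
\end{align}
\end{definition}

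\begin{prop}\label{prop split}
Let $\mu$ be a compactly supported probability measure and let $t,\delta>0$. Assume that for $\mu$-almost every $z$, the measure $\kappa_{z,t}$ is $\delta$-split by $f$ and $D(z,t)+40\sqrt t<\sigma$. Then
\begin{align}
\mathcal{E}(f)\geq\frac{\delta^2}{40t}\exp\big(-\Ent(P_t\mu)-40\sqrt n\big). \nonumber
\end{align}
\end{prop}

\begin{proof}
\textbf{Step (1)}. Let $\rho=\int H_t(z,\cdot)\,d\mu(z)$ be the density of $P_t\mu$, and define
\begin{align}
h(z)=\int\log\rho\,d\kappa_{z,t},\qquad w(z)=20\Big(1+t\int|\nabla\log\rho|^2d\kappa_{z,t}\Big)^{\frac12}. \nonumber
\end{align}
By Fubini's theorem and (\ref{LY}), both are finite $\mu$-almost everywhere, and
\begin{align}
\int h\,d\mu=\Ent(P_t\mu),\qquad \int w\,d\mu\leq 20\sqrt{1+\tfrac n2}\leq 20\sqrt n. \label{averages}
\end{align}

Fix a point $z$ at which $h,w$ are finite and the assumptions hold, and write $\kappa=\kappa_{z,t}$. Let $\zeta(x)=\min\{1,(2-x)_+\}$ and
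\begin{align}
\chi=\min\Big\{\zeta\Big(\frac{d_p-D(z,t)}{20\sqrt t}\Big),\ \zeta\Big(\frac{\log\rho-h(z)}{w(z)}\Big)\Big\}. \nonumber
\end{align}
Then $\chi$ has compact support in $B(\sigma)$, and $\rho\leq e^{h(z)+2w(z)}$ on this support. Each of the two arguments of $\zeta$ has $\kappa$-mean zero, and the $\kappa$-integral of its squared gradient is at most $\frac{1}{400t}$. From (\ref{BL}) and Chebyshev's inequality we get
\begin{align}
\kappa\{\chi<1\}\leq\frac1{100},\qquad 4t\int|\nabla\chi|^2d\kappa\leq\frac1{50}. \nonumber
\end{align}

\textbf{Step (2)}. Let $m$ be as in the definition of splitting, and put
\begin{align}
g=\chi\cdot\min\{1,\delta^{-1}(f-m)_+\}. \nonumber
\end{align}
This is a Lipschitz function on $M$, with $\kappa\{g=0\}\geq 0.4$ and $\kappa\{g=1\}\geq 0.39$. Hence (\ref{BL}) gives
\begin{align}
0.4\cdot 0.39\leq\Var_\kappa(g)\leq\frac{4t}{\delta^2}\int\chi^2|\nabla f|^2d\kappa+\frac1{50}. \nonumber
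\end{align}
Using the bound for $\rho$ on the support of $\chi$, we obtain
\begin{align}
\int_{B(\sigma)}|\nabla f|^2\,\frac{H_t(z,\cdot)}{\rho}\geq\frac{\delta^2}{40t}\,e^{-h(z)-2w(z)}. \nonumber
\end{align}
Integrate with respect to $d\mu(z)$. The left side becomes $\mathcal{E}(f)$, and the conclusion follows from Jensen's inequality and (\ref{averages}).
\end{proof}

\section{Displacement of the heat flow bounds the entropy}\label{sec entropy}

Let $W_2$ be the quadratic Wasserstein distance. Let $\mu,\nu$ be compactly supported probability measures, where $\nu$ has bounded density, and put $\mu_t=P_t\mu$. We need two known facts.

First, the heat flow is the gradient flow of the entropy (Erbar \cite{Erbar}). The curve $\mu_t$ is $W_2$-continuous on $[0,\infty)$. Both $\mu_t$ and $\Ent(\mu_t)$ are locally absolutely continuous on $(0,\infty)$, and for almost every $t$,
\begin{align}
|\dot\mu_t|^2=I(\mu_t)=-\frac{d}{dt}\Ent(\mu_t), \label{gradient flow}
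\end{align}
where $|\dot\mu_t|$ is the metric speed. Second, we have the dimensional evolution variational inequality of Erbar, Kuwada and Sturm \cite[Section 3]{EKS}: for almost every $t$,
\begin{align}
\frac12\frac{d}{dt}W_2(\mu_t,\nu)^2\leq n\Big(1-\exp\frac{\Ent(\mu_t)-\Ent(\nu)}{n}\Big). \label{EVI}
\end{align}

For $x$ outside the cut locus of $p$ and $a\in[0,1]$, let $x_a$ be the point of the minimizing geodesic from $p$ to $x$ with $d_p(x_a)=a\,d_p(x)$. We discard the cut locus, which has measure zero. Given a measurable set $E\subseteq B(1)$ with $V(E)>0$, let $\mu_E^a$ be the image of the normalized volume measure of $E$ under $x\mapsto x_a$. Thus $\mu_E^0$ is the Dirac mass at $p$.

For $a>0$, Bishop's comparison of volume elements shows that $x\mapsto x_a$ has Jacobian at least $a^n$. Since $P_t$ preserves upper bounds, for all $t\geq 0$ we have
\begin{align}
P_t\mu_E^a\leq\frac{dV}{a^nV(E)},\qquad e^{-\Ent(P_t\mu_E^a)}\geq a^nV(E). \label{Bishop}
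\end{align}
The next proposition gives a bound which does not deteriorate as $a\to 0$. Recall (\ref{def s}), and fix the universal constant
\begin{align}
T=\frac{1}{1-s(2)}=2e^{15/2}. \nonumber
\end{align}

\begin{prop}\label{prop entropy}
Let $a\in[0,1]$, $t>0$ and $0\leq\eta\leq\frac1{2T}$. Assume that one of the following holds:
\begin{enumerate}
\item[(i)] $t\geq T/n$;
\item[(ii)] $\int D(z,t_*)\,d\mu_E^a(z)\geq\sigma-\eta$ for some $t_*\in(0,t]$.
\end{enumerate}
Then
\begin{align}
e^{-\Ent(P_t\mu_E^a)}\geq\big(s(\sigma)-T\eta\big)^nV(E). \nonumber
\end{align}
\end{prop}

\begin{proof}
\textbf{Step (1)}. Let $\nu=\mu_E^1$ and $\mu_\ell=P_\ell\mu_E^a$. Consider the following functions of $\ell\in(0,t]$:
\begin{align}
r=\exp\frac{\Ent(\nu)-\Ent(\mu_\ell)}{n},\qquad y=W_2(\mu_\ell,\nu),\qquad I=I(\mu_\ell). \nonumber
\end{align}
The function $r$ is positive and non-decreasing, and $r\geq a$ by (\ref{Bishop}). The coupling $(x_a,x)$ shows $y(0)\leq 1-a$. Since $\Ent(\nu)=-\log V(E)$, our goal is $r(t)\geq s(\sigma)-T\eta$.

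We may assume $r(t)<s(\sigma)$. Then $1-a\geq 1-r>1/T$ on $(0,t]$, and in particular $y>0$ there. By (\ref{gradient flow}) and (\ref{EVI}), almost everywhere
\begin{align}
r'=\frac{rI}{n},\qquad |y'|\leq\sqrt I,\qquad -yy'\geq\frac{n(1-r)}{r}. \label{three relations}
\end{align}
Integrating the last inequality gives $\frac12\geq nt/T$, which excludes (i). So (ii) holds. As $d_p$ is $1$-Lipschitz and $\int d_p\,d\mu_0\leq a$, we get
\begin{align}
\int_0^{t_*}\sqrt I\,d\ell\geq W_2(\mu_0,\mu_{t_*})\geq\sigma-\eta-a\geq(1-a)(\sigma-T\eta). \label{length lower}
\end{align}

\textbf{Step (2)}. We bound the same length from above. Let $\tau=-\log(1-r)\geq 0$. By (\ref{three relations}), almost everywhere we have $I>0$, $\tau'>0$ and $-yy'\tau'\geq I$. Put $\xi=\sqrt I/(y\tau')$. Then
\begin{align}
\sqrt I\geq-y'\geq\xi\sqrt I=\xi^2y\tau', \nonumber
\end{align}
so $0<\xi\leq 1$. Define an increasing $C^1$ function by
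\begin{equation}\nonumber
G(x)=\begin{cases}
1-e^{-x}, & 0\leq x\leq\log 2,\\
\frac12\sqrt{1+2(x-\log 2)}, & x\geq\log 2.
\end{cases}
\end{equation}
We have $G'=1-G$ where $G\leq\frac12$, and $G'=\frac1{4G}$ where $G\geq\frac12$. In both cases
\begin{align}
G'=\max_{0\leq q\leq 1}(q-q^2G). \nonumber
\end{align}
With $\tau_*=\tau(t_*)$, it follows that almost everywhere on $(0,t_*)$,
\begin{align}
\frac{d}{d\ell}\big[y\,G(\tau_*-\tau)\big]\leq-y\tau'(\xi^2G+G')\leq-y\tau'\xi=-\sqrt I. \nonumber
\end{align}
Integrating, we find
\begin{align}
\int_0^{t_*}\sqrt I\,d\ell\leq(1-a)\,G(\tau_*). \label{length upper}
\end{align}

\textbf{Step (3)}. From (\ref{length lower}) and (\ref{length upper}) we get $G(\tau_*)\geq\sigma-T\eta\geq\frac12$. This means
\begin{align}
\tau_*\geq\log 2+2(\sigma-T\eta)^2-\tfrac12, \nonumber
\end{align}
that is, $r(t_*)\geq s(\sigma-T\eta)$. Finally $0\leq s'\leq 1$ on $[\frac12,\infty)$, so $r(t)\geq r(t_*)\geq s(\sigma)-T\eta$.
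\end{proof}

\section{Chains of heat kernels and the capacity estimate}\label{sec chain}

\begin{prop}\label{prop capacity}
There are universal $n_0,C>0$ such that for $n\geq n_0$, every locally Lipschitz $f:B(\sigma)\to[0,1]$ satisfies
\begin{align}
\mathcal{E}(f)\geq e^{-C\sqrt n}s(\sigma)^n\min\Big\{V\big(B(1)\cap\{f=0\}\big),\ V\big(B(1)\cap\{f=1\}\big)\Big\}. \nonumber
\end{align}
\end{prop}

\begin{proof}
We may assume that the minimum is positive.

\textbf{Step (1)}. We set up a grid. Let $b=50\sqrt{2T/n}$, and take $n_0$ so large that $4Tb\leq 1$. Define
\begin{align}
a_i=\frac{i}{10n}\quad(0\leq i\leq L),\qquad t_j=n^{-2}e^{\frac{j}{5n}}\quad(0\leq j\leq J), \nonumber
\end{align}
where $L$ is the largest integer with $a_L\leq 1-3b$, and $J$ is the least integer with $t_J\geq T/n$. Then
\begin{align}
a_L\geq 1-4b,\qquad 50\sqrt{t_j}\leq b,\qquad N\coloneqq(L+1)(J+1)\leq Cn^2\log n. \nonumber
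\end{align}

For $x\in B(1)$, attach to the node $(i,j)$ the measure $\kappa^x_{ij}=\kappa_{x_{a_i},t_j}$ and the number $D^x_{ij}=D(x_{a_i},t_j)$. Two nodes are adjacent if they differ by $1$ in one index and agree in the other. Note that $t_{j+1}-t_j\leq\frac{t_j}{4n}$. So by Lemma \ref{lem neighbors}, at adjacent nodes the numbers differ by at most $\frac b2$, and the measures differ by at most $\frac1{10}$ on every Borel set. The same lemma gives
\begin{align}
D^x_{i0}\leq 1-3b+\sqrt{2/n}\leq\sigma-b. \nonumber
\end{align}

\textbf{Step (2)}. Call $(i,j)$ \textbf{admissible} for $x$ if $D^x_{ij}\leq\sigma-b$ and at least one of the following holds:
\begin{align}
i=L;\qquad j=J;\qquad D^x_{ik}\geq\sigma-2b\ \text{ for some } k\leq j. \label{alternatives}
\end{align}
Let $j_i=j_i(x)$ be the largest $j\leq J$ such that $D^x_{ik}\leq\sigma-b$ for all $k\leq j$. We claim that $(L,0)$ is joined to $(0,j_0)$ by a chain of adjacent admissible nodes.

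First go from $(L,0)$ up to $(L,j_L)$. To pass from $(i,j_i)$ to $(i-1,j_{i-1})$, let $k=\min\{j_i,j_{i-1}\}$. Go down to $(i,k)$, across to $(i-1,k)$, and up to $(i-1,j_{i-1})$. All these nodes have $D^x\leq\sigma-b$, and their second index is at least $k$. If $k=J$, they are admissible. If $k<J$, then one of $D^x_{i,k+1}$ and $D^x_{i-1,k+1}$ exceeds $\sigma-b$. Hence both $D^x_{ik}$ and $D^x_{i-1,k}$ are at least $\sigma-2b$, and the nodes are again admissible. This proves the claim. After erasing loops, the chain has at most $N$ nodes.

Since $x_{a_0}=p$, the measure attached to the last node does not depend on $x$. The statement of the proposition is unchanged if $f$ is replaced by $1-f$. So we may assume that $f$ has a median at most $\frac12$ with respect to this last measure. Let
\begin{align}
A=B(1)\cap\{f=1\}. \nonumber
\end{align}

\textbf{Step (3)}. We study the first node. Put $\Lambda=a_L^{-n}V(A)^{-1}\leq e^{C\sqrt n}V(A)^{-1}$. If $\Lambda\mathcal{E}(f)\geq\frac1n$, we are done, so assume the opposite. Write $\mathbb{E}$ for the average over $x\in A$, and $z=x_{a_L}$. Integrating along radial geodesics and using (\ref{Bishop}), we get
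\begin{align}
\mathbb{E}|1-f(z)|^2\leq\int_{a_L}^1\mathbb{E}|\nabla f|^2(x_a)\,da\leq\Lambda\mathcal{E}(f)\leq\frac1n. \nonumber
\end{align}

Let $\psi=\min\{1,b^{-1}(1-b-d_p)_+\}$ and $g=\psi f$. Then $g$ is Lipschitz with compact support, $0\leq g\leq f$ and $g(z)=f(z)$. Also $\nabla\psi$ vanishes on $B_z(b)$. By (\ref{Bishop}), (\ref{LY}) and Markov's inequality, for $0<t\leq t_0=n^{-2}$,
\begin{align}
\mathbb{E}\,P_t|\nabla g|^2(z)\leq 2\Lambda\mathcal{E}(f)+\frac{2}{b^2}\cdot\frac{2nt}{b^2}\leq\frac2n+\frac{4}{nb^4}. \nonumber
\end{align}
Integration by parts and (\ref{LY}) give
\begin{align}
|\partial_tP_tg(z)|=\Big|\int\langle\nabla g,\nabla H_t(z,\cdot)\rangle\Big|\leq\sqrt{\frac{n}{2t}}\,\big(P_t|\nabla g|^2(z)\big)^{\frac12}. \nonumber
\end{align}
We integrate this over $(0,t_0)$. Since $nb^2=5000T$ and $n\geq n_0$, we obtain
\begin{align}
\mathbb{E}\big(1-P_{t_0}g(z)\big)\leq\frac1{\sqrt n}+\frac2n+\frac{3}{nb^2}\leq\frac1{20}. \nonumber
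\end{align}
So there is $A_1\subseteq A$ with $V(A_1)\geq\frac12V(A)$ such that $\int(1-f)\,d\kappa^x_{L0}\leq\frac1{10}$ for $x\in A_1$. For these $x$ we have $\kappa^x_{L0}\{f<\frac34\}\leq\frac25$. Thus every median of $f$ with respect to $\kappa^x_{L0}$ is at least $\frac34$.

\textbf{Step (4)}. Fix $x\in A_1$, and choose a median of $f$ at each node of its chain, the last one being at most $\frac12$. There are two adjacent nodes of the chain, with measures $\kappa,\kappa'$ and medians $m,m'$, such that
\begin{align}
m'-m\geq\delta\coloneqq\frac1{4N}. \nonumber
\end{align}
We have $\kappa\{f\leq m\}\geq\frac12$ and $\kappa\{f\geq m'\}\geq\frac12-\frac1{10}$. Hence for every $x\in A_1$ there is an admissible node $(i,j)$ such that $\kappa^x_{ij}$ is $\delta$-split by $f$.

There are at most $N$ choices of $(i,j)$, and at most $N$ choices of $k$ in (\ref{alternatives}). For fixed indices, all the conditions are closed conditions on the point $x_{a_i}$. Therefore one choice of indices works for all $x$ in a measurable set $E\subseteq A_1$ with
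\begin{align}
V(E)\geq\frac{V(A)}{2N^2}. \nonumber
\end{align}

Let $\mu=\mu_E^{a_i}$. If $i=L$, we use (\ref{Bishop}) and $a_L\geq 1-4b$. In the other two cases of (\ref{alternatives}), we use Proposition \ref{prop entropy} with $\eta=2b$. In every case,
\begin{align}
e^{-\Ent(P_{t_j}\mu)}\geq\big(s(\sigma)-2Tb\big)^nV(E)\geq e^{-C\sqrt n}s(\sigma)^nV(E). \nonumber
\end{align}
Moreover $D^x_{ij}+40\sqrt{t_j}<\sigma$ for $x\in E$. So Proposition \ref{prop split} applies to $\mu$ and $t_j$. Since $t_j\leq 1$, it yields
\begin{align}
\mathcal{E}(f)\geq\frac{1}{CN^4}\,e^{-C\sqrt n}s(\sigma)^nV(A). \nonumber
\end{align}
The factor $CN^4$ is absorbed by increasing the constant in the exponent.
\end{proof}

\section{Geodesic balls with exponentially thin necks}\label{sec examples}

\subsection{From concave functions to convex hypersurfaces}

A weight on a manifold can be realized as the volume of small sphere fibers; see Lott \cite{Lott} for this standard device. We use a version which produces closed manifolds with positive curvature.

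\begin{prop}\label{prop lift}
Let $S$ be a closed surface with positive curvature, and let $r$ be a smooth function on an open subset of $S$. Let $\Omega$ be a compact connected component of $\{r\geq 0\}$, on which $\nabla^2r<0$. Let $p,x_+,x_-\in\Omega$, $R>0$, $\sigma\geq 1$ and $0<\beta<\alpha$. Assume:
\begin{enumerate}
\item[(a)] $r(x_\pm)>\alpha$, and $x_\pm$ are joined to $p$ by curves in $\Omega\cap\{r>0\}$ of length less than $R$;
\item[(b)] there is a smooth function $w$ near $\Omega$ with $\pm w(x_\pm)>0$, such that $r<\beta$ on $\Omega\cap\{w=0\}\cap\{d_S(p,\cdot)\leq\sigma R\}$.
\end{enumerate}
Then for each $\theta\in(1,\alpha/\beta)$ there is $c>0$ such that $\Po(n,\sigma)\geq c\,\theta^n$ for all $n\geq 3$. This bound comes from closed manifolds with positive sectional curvature.
\end{prop}

\begin{proof}
\textbf{Step (1)}. Let $\varphi(r)=\sqrt{r^2+2\delta r}$, where $\delta>0$ is so small that $\varphi(\alpha)\geq\theta\varphi(\beta)$. For $\epsilon>0$, define
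\begin{align}
M^n&=\{(x,y)\in\Omega\times\R^{n-1}:\ |y|=\epsilon\varphi(r(x))\}. \nonumber
\end{align}
This is the zero set of the smooth function
\begin{align}
\Phi(x,y)=\sqrt{\delta^2+\epsilon^{-2}|y|^2}-\delta-r(x) \nonumber
\end{align}
over $\Omega$. If $d\Phi=0$ at a point of $M$, then $y=0$, $r(x)=0$ and $dr(x)=0$. By strict concavity $x$ would be an isolated point of $\Omega$, which is impossible. So $M$ is a smooth closed hypersurface of $S\times\R^{n-1}$. It is connected, because $\Omega$ and the fibers of the projection $\pi:M\to\Omega$ are connected.

Since $\nabla^2\Phi>0$ along $M$, the second fundamental form of $M$ is positive definite. The ambient sectional curvature is non-negative. By the Gauss equation, $M$ has positive sectional curvature.

\textbf{Step (2)}. By (b) and compactness, there is $0<w_0<\min|w(x_\pm)|$ such that
\begin{align}
r<\beta\quad\text{on}\quad\Omega\cap\{|w|\leq w_0\}\cap\{d_S(p,\cdot)\leq\sigma R\}. \label{neck}
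\end{align}
Choose small discs $U_\pm$ around $x_\pm$ on which $r>\alpha$ and $\pm w>w_0$. By (a), we can arrange that all their points are joined to $p$ by curves of length at most $R'<R$, lying in a fixed compact subset of $\Omega\cap\{r>0\}$.

Fix a unit vector $\omega\in\R^{n-1}$, and let $\tilde p=(p,\epsilon\varphi(r(p))\omega)$. Lift the above curves by $x\mapsto(x,\epsilon\varphi(r(x))\omega)$. The lifts have length at most $R'+O(\epsilon)$, and the fibers of $\pi$ have intrinsic diameter $O(\epsilon)$. Both estimates are uniform in $n$. So we can fix $\epsilon$, independently of $n$, such that
\begin{align}
\pi^{-1}(U_\pm)\subseteq B_{\tilde p}(R). \nonumber
\end{align}

\textbf{Step (3)}. Let $f=\max\{-1,\min\{1,w_0^{-1}w\circ\pi\}\}$. Then $f=\pm1$ on $\pi^{-1}(U_\pm)$. Because $\pi$ is $1$-Lipschitz, $|\nabla f|$ is bounded independently of $n$. By (\ref{neck}), $\nabla f$ vanishes on $B_{\tilde p}(\sigma R)$ outside $\pi^{-1}\{r<\beta\}$.

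Put $k_n=\epsilon^{n-2}V(\mathbb{S}^{n-2})$. The image under $\pi$ of the volume measure of $M$ has density
\begin{align}
k_n\,\varphi(r)^{n-3}\sqrt{\varphi(r)^2+\epsilon^2(r+\delta)^2|\nabla r|^2} \nonumber
\end{align}
with respect to the area of $\Omega$. The square root is bounded on $\Omega$, and is bounded away from zero on $U_\pm$. So there are $c_1,c_2>0$ independent of $n$ with
\begin{align}
\inf_{c\in\R}\int_{B_{\tilde p}(R)}|f-c|^2\geq c_1k_n\varphi(\alpha)^{n-3},\qquad
\int_{B_{\tilde p}(\sigma R)}|\nabla f|^2\leq c_2k_n\varphi(\beta)^{n-3}. \nonumber
\end{align}
Taking the quotient completes the proof.
\end{proof}

\subsection{An example on the hemisphere}

\begin{lemma}\label{lem sphere}
For each $\sigma\in[1,2)$, the assumptions of Proposition \ref{prop lift} can be satisfied on the unit sphere $\mathbb{S}^2$.
\end{lemma}

\begin{proof}
Parametrize an open hemisphere by $\xi\mapsto(\xi_1,\xi_2,1)/\sqrt{1+|\xi|^2}$. In these coordinates geodesics are straight lines.

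Choose $R>\frac\pi2$ with $\sigma R<\pi$, and then $b>0$ with $2\arctan b>\sigma R$. Let $p=(0,-b)$. The point $(0,b)$ is at distance $2\arctan b$ from $p$. So there is $\gamma>0$ such that
\begin{align}
|\xi_2-b|\geq\gamma\quad\text{whenever}\quad d(p,(0,\xi_2))\leq\sigma R. \label{gap}
\end{align}
Let $x_\pm=(\pm a,b)$. Since
\begin{align}
\cos d(p,x_\pm)=\frac{1-b^2}{\sqrt{(1+b^2)(1+a^2+b^2)}}\longrightarrow 0\qquad(a\to\infty), \nonumber
\end{align}
we can fix $a>0$ with $d(p,x_\pm)<R$. Define
\begin{align}
Q(\xi)=\Big(\frac{\gamma\xi_1}{2a}\Big)^2+(\xi_2-b)^2,\qquad\Omega=\{Q\leq Q_0\}, \nonumber
\end{align}
where $Q_0>\max\{Q(p),\gamma^2\}$.

Along a geodesic $\xi(t)$, the vector $\xi''$ is parallel to $\xi'$. Hence the spherical Hessian of $Q$ agrees on $\ker dQ$ with the Euclidean Hessian, which is positive definite. By compactness, $\nabla^2Q+K\,dQ\otimes dQ>0$ on $\Omega$ for large $K$. Then $r=e^{KQ_0}-e^{KQ}$ satisfies $\nabla^2r<0$ on $\Omega$.

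The segments from $p$ to $x_\pm$ lie in $\{Q<Q_0\}$. Take $w=\xi_1$. We have $Q(x_\pm)=\gamma^2/4$, while (\ref{gap}) gives $Q\geq\gamma^2$ on the set in (b). So any $\alpha,\beta$ with $e^{KQ_0}-e^{K\gamma^2}<\beta<\alpha<r(x_\pm)$ will do.
\end{proof}

\subsection{An example from a logarithmic spiral}

To get an explicit base for $\sigma=1$, we double a planar convex set bounded partly by a logarithmic spiral. The spiral is close to a gradient curve of a convex function. For the spiralling of such curves in the plane, see Daniilidis, Ley and Sabourau \cite{DLS}.

\begin{lemma}\label{lem spiral}
For $\sigma=1$, the assumptions of Proposition \ref{prop lift} can be satisfied with $\alpha/\beta$ arbitrarily close to $(1-e^{-3})^{-1}$.
\end{lemma}

\begin{proof}
\textbf{Step (1)}. Write $\mathbf{e}(\vartheta)=(\cos\vartheta,\sin\vartheta)$, and let
\begin{align}
\Gamma=\{e^{-\vartheta}\mathbf{e}(\vartheta):\ 0\leq\vartheta\leq\tfrac\pi2\}. \nonumber
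\end{align}
Let $K_0\subseteq\R^2$ be the compact set bounded by $\Gamma$ and by the polygonal line through
\begin{align}
(0,e^{-\pi/2}),\quad(0,-2),\quad(3,-2),\quad p_0=(1,0). \nonumber
\end{align}
The boundary always turns to the left, with total angle $2\pi$, so $K_0$ is convex. An outward normal along $\Gamma$ is $\mathbf{e}+\mathbf{e}'$. The last edge is tangent to $\Gamma$ at $p_0$, and has outward normal $(1,1)$.

Fix $k\in(1,2)$, and define a convex function on $\R^2$ by
\begin{align}
u_0(x)=\max_{0\leq\vartheta\leq\pi/2}\langle x,\mathbf{a}(\vartheta)\rangle,\qquad
\mathbf{a}(\vartheta)=e^{-k\vartheta}\big(\mathbf{e}(\vartheta)-k\mathbf{e}'(\vartheta)\big). \nonumber
\end{align}
For $x=t\mathbf{e}(\phi)$ with $t>0$,
\begin{align}
\partial_\vartheta\langle x,\mathbf{a}(\vartheta)\rangle=(1+k^2)\,te^{-k\vartheta}\sin(\phi-\vartheta). \nonumber
\end{align}
So if $0\leq\phi\leq\frac\pi2$, the maximum is attained only at $\vartheta=\phi$, and $u_0(x)=te^{-k\phi}$. If $-\frac\pi2\leq\phi\leq 0$, it is attained only at $\vartheta=0$, and $u_0(x)=x_1-kx_2$.

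We claim that at every $x\in\partial K_0$ with $u_0(x)\leq 2$,
\begin{align}
\langle\zeta,\mathbf{n}\rangle<0\quad\text{for all subgradients }\zeta\text{ of }u_0\text{ and all outward normals }\mathbf{n}\neq 0. \label{inward}
\end{align}
The bottom edge is excluded, since $u_0\geq 2k$ there. On $\Gamma$ and on the last edge, the claim follows from
\begin{align}
\langle\mathbf{a},\mathbf{e}+\mathbf{e}'\rangle=(1-k)e^{-k\vartheta}<0. \nonumber
\end{align}
On the edge $x_1=0$ it holds because every $\mathbf{a}(\vartheta)$ has positive first coordinate. Together these two observations also cover the corner $(0,e^{-\pi/2})$.

Next consider the open disc $\{|x-p_0|<1\}$. It misses the edge $x_1=0$ and the bottom edge. It contains $t\mathbf{e}(\phi)$ only if $t<2\cos\phi$. Since $e^{-\pi/2}>0.2>2\cos\frac32$, it also misses the part of $\Gamma$ with $\vartheta\geq\frac32$. We have $u_0=e^{-(k+1)\vartheta}$ on $\Gamma$, and $u_0\geq 1$ on the last edge. Therefore
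\begin{align}
u_0\geq e^{-\frac32(k+1)}\quad\text{on}\quad\partial K_0\cap\{|x-p_0|<1\}. \label{pass}
\end{align}

\textbf{Step (2)}. Fix a small $\eta>0$. Let $R=1-\frac\eta2$ and $q=(\eta,0)$. Then $q$ is interior to $K_0$, with $u_0(q)=\eta$ and $|q-p_0|<R$. Also $u_0(p_0)=1<k$.

By mollifying and adding a small multiple of $|x|^2$, we approximate $u_0$ locally uniformly by smooth functions $u$ with $D^2u>0$. Treat the gauge function of $K_0$ about an interior point in the same way. This approximates $K_0$ in Hausdorff distance by sets $K=\{F\leq 0\}$, where $F$ is smooth, $D^2F>0$ and $\min F<0$.

Along such approximations, limits of gradients of $u$ are subgradients of $u_0$, and limits of outward unit normals of $K$ are outward normals of $K_0$. So by (\ref{inward}), (\ref{pass}) and compactness, we can fix $u$, $K$ and a point $p\in\partial K$ near $p_0$ such that
\begin{align}
&\langle\nabla u,\nabla F\rangle<0\quad\text{on}\quad\partial K\cap\{u\leq k\}, \label{inward smooth}\\
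&u>e^{-\frac32(k+1)}-\eta\quad\text{on}\quad\partial K\cap\{|x-p|\leq R\}, \label{pass smooth}\\
&F(q)<0,\qquad u(q)<2\eta,\qquad u(p)<k,\qquad|p-q|<R. \label{lobe smooth}
\end{align}

\textbf{Step (3)}. For small $h>0$, let
\begin{align}
S=\{(x,z)\in\R^2\times\R:\ F(x)+h^{-2}z^2=0\}. \nonumber
\end{align}
This is a smooth closed surface with positive curvature. Regard $u$ as a function on $S$. For a tangent vector $X=(v,v_z)$,
\begin{align}
\nabla_S^2u(X,X)=D^2u(v,v)-\langle\nabla u,\nabla F\rangle\,\frac{D^2F(v,v)+2h^{-2}v_z^2}{|\nabla F|^2+4h^{-2}|F|}. \label{Hessian}
\end{align}

By (\ref{inward smooth}) there is $\tau>0$, independent of $h$, such that $\langle\nabla u,\nabla F\rangle<0$ on $\{-\tau\leq F\leq 0\}\cap\{u\leq k\}$. Over this set (\ref{Hessian}) is positive definite. Over $\{F\leq-\tau\}$, tangency gives
\begin{align}
2h^{-2}v_z^2=\frac{\langle\nabla F,v\rangle^2}{2|F|}. \nonumber
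\end{align}
So the last term of (\ref{Hessian}) is $O(h^2)|v|^2$ there. Hence for small $h$, the function $r=k-u$ satisfies $\nabla^2_Sr<0$ on $\{r\geq 0\}$.

Let $\Omega$ be the component of $\{r\geq 0\}$ containing $(p,0)$. Take $w=z$ and $x_\pm=(q,\pm h\sqrt{-F(q)})$. Lift the segment from $p$ to $q$ to the upper and the lower half of $S$. By (\ref{lobe smooth}) and the convexity of $u$, both lifts lie in $\{r>0\}$. Since $\sqrt{-F}$ is concave on $K$, their lengths are at most $|p-q|+2h\max_K\sqrt{-F}$, which is less than $R$ for small $h$. So (a) holds with $\alpha=k-2\eta$.

The set $\{w=0\}$ is $\partial K\times\{0\}$, and the projection to $\R^2$ does not increase distances. So (\ref{pass smooth}) gives (b) with $\beta=k-e^{-\frac32(k+1)}+\eta$. Letting $k\to 1$ and $\eta\to 0$ proves the lemma.
\end{proof}

\section{The growth of the Poincar\'e constant}\label{sec final}

\begin{proof}[Proof of Theorem \ref{thm sigma}]
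The lower bound follows from Proposition \ref{prop lift} and Lemma \ref{lem sphere}. Combined with (\ref{sigma 2}), it gives the last assertion.

For $n<n_0$, the upper bound follows from $\Po(n,\sigma)\leq\Po(n,1)<\infty$, after increasing $C$. For $n\geq n_0$, we use Maz'ya's truncation argument \cite{Mazya}. Scale so that $R=1$, and put $\lambda=e^{-C\sqrt n}s(\sigma)^n$ as in Proposition \ref{prop capacity}.

Let $f$ be locally Lipschitz on $B(\sigma)$, and let $c$ be a median of $f$ on $B(1)$. Let $v$ be either $(f-c)_+$ or $(c-f)_+$. For $j\in\mathbb{Z}$, the function
\begin{align}
f_j=\min\{1,(2^{-j}v-1)_+\} \nonumber
\end{align}
vanishes on at least half of $B(1)$. It equals $1$ exactly on $\{v\geq 2^{j+1}\}$. So Proposition \ref{prop capacity} gives
\begin{align}
\lambda\,V\big(B(1)\cap\{v\geq 2^{j+1}\}\big)\leq 4^{-j}\int_{B(\sigma)\cap\{2^j<v<2^{j+1}\}}|\nabla v|^2. \nonumber
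\end{align}
Therefore
\begin{align}
\int_{B(1)}v^2\leq\sum_{j\in\mathbb{Z}}4^{j+2}\,V\big(B(1)\cap\{v\geq 2^{j+1}\}\big)\leq\frac{16}{\lambda}\int_{B(\sigma)}|\nabla v|^2. \nonumber
\end{align}
Adding the estimates for the two choices of $v$, we get $\Po(n,\sigma)\leq 16/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
We have
\begin{align}
\frac{1}{1-e^{-3}}=1.0523\ldots,\qquad\frac1{s(1)}=\frac{1}{1-\frac12e^{-3/2}}=1.1255\ldots. \nonumber
\end{align}
The lower bound follows from Lemma \ref{lem spiral} and Proposition \ref{prop lift} with $\theta=1.052$. The upper bound follows from Theorem \ref{thm sigma}, because $e^{C\sqrt n}\big(1.126\,s(1)\big)^{-n}$ is bounded in $n$.
\end{proof}

\begin{thebibliography}{WXZ22}

\bibitem[BGL14]{BGL}
D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Grundlehren Math. Wiss. 348, Springer, 2014.

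\bibitem[Bus82]{Buser}
P. Buser, \emph{A note on the isoperimetric constant}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 213--230.

\bibitem[CC96]{CC}
J. Cheeger and T. H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. (2) \textbf{144} (1996), 189--237.

\bibitem[DLS10]{DLS}
A. Daniilidis, O. Ley and S. Sabourau, \emph{Asymptotic behaviour of self-contracted planar curves and gradient orbits of convex functions}, J. Math. Pures Appl. (9) \textbf{94} (2010), 183--199.

\bibitem[Erb10]{Erbar}
M. Erbar, \emph{The heat equation on manifolds as a gradient flow in the Wasserstein space}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{46} (2010), 1--23.

\bibitem[EKS15]{EKS}
M. Erbar, K. Kuwada and K.-T. Sturm, \emph{On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces}, Invent. Math. \textbf{201} (2015), 993--1071.

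\bibitem[Jer86]{Jerison}
D. Jerison, \emph{The Poincar\'e inequality for vector fields satisfying H\"ormander's condition}, Duke Math. J. \textbf{53} (1986), 503--523.

\bibitem[Kla17]{Klartag}
B. Klartag, \emph{Needle decompositions in Riemannian geometry}, Mem. Amer. Math. Soc. \textbf{249} (2017), no. 1180.

\bibitem[LY86]{LY}
P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. \textbf{156} (1986), 153--201.

\bibitem[Lot03]{Lott}
J. Lott, \emph{Some geometric properties of the Bakry-\'Emery-Ricci tensor}, Comment. Math. Helv. \textbf{78} (2003), 865--883.

\bibitem[Maz11]{Mazya}
V. Maz'ya, \emph{Sobolev spaces with applications to elliptic partial differential equations}, second edition, Grundlehren Math. Wiss. 342, Springer, 2011.

\bibitem[Mil21]{Milman}
E. Milman, \emph{The quasi curvature-dimension condition with applications to sub-Riemannian manifolds}, Comm. Pure Appl. Math. \textbf{74} (2021), 2628--2674.

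\bibitem[PW60]{PW}
L. E. Payne and H. F. Weinberger, \emph{An optimal Poincar\'e inequality for convex domains}, Arch. Rational Mech. Anal. \textbf{5} (1960), 286--292.

\bibitem[Raj12]{Rajala}
T. Rajala, \emph{Local Poincar\'e inequalities from stable curvature conditions on metric spaces}, Calc. Var. Partial Differential Equations \textbf{44} (2012), 477--494.

\bibitem[SC02]{SC}
L. Saloff-Coste, \emph{Aspects of Sobolev-type inequalities}, London Math. Soc. Lecture Note Ser. 289, Cambridge University Press, 2002.

\bibitem[WXZ22]{WXZ}
H. Wang, G. Xu and J. Zhou, \emph{The sharp lower bound of the first Dirichlet eigenvalue for geodesic balls}, Math. Z. \textbf{300} (2022), 2063--2068.

\bibitem[ZY84]{ZY}
J. Q. Zhong and H. C. Yang, \emph{On the estimate of the first eigenvalue of a compact Riemannian manifold}, Sci. Sinica Ser. A \textbf{27} (1984), 1265--1273.

\end{thebibliography}
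\end{document}
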